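\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\PUlt}{\mathbf{PUlt}}
\newcommand{\Mak}{\mathbf{Mak}}
\newcommand{\Pretop}{\mathbf{Pretop}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\TT}{\mathbb T}
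\newcommand{\nil}{\langle\rangle}

\title{Non-monadicity of Makkai's ultracategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C20, 03G30, 18C15, 18N15}

\begin{document}

\begin{abstract}
We prove that ultracategories in the sense of Makkai are not the algebras for any pseudomonad on the 2-category of categories, nor for any relative pseudomonad, whether algebras are taken to be strict, pseudo, lax, or colax. This remains true after imposing any axioms valid in categories of models, and after discarding every ultramorphism except a single countable one. We also show that Makkai's ultracategory structures on a set are exactly the Stone topologies, whereas Lurie's are known to be the compact Hausdorff topologies. As an application, we show that neither definition of ultracategory subsumes the other. For instance, the circle group, viewed as a category with one object, is an ultracategory in Lurie's sense but carries no ultracategory structure in Makkai's sense.
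\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Stone duality recovers a propositional theory from a topology on its set of models. The models of a first-order theory form a category, and the role of the topology passes to ultraproducts: Makkai proved that a small pretopos can be reconstructed from its category of models, once that category is regarded as an \emph{ultracategory}~\cite{Mak87}. Since compact Hausdorff spaces are the algebras for the ultrafilter monad~\cite{Man69}, one expects ultracategories to be algebraic structures on categories. This expectation has guided much of the later work on their foundations~\cite{Mar95,Ros24,Ham25,TW25}.

\subsection*{Two definitions of ultracategory}

Makkai's definition has two layers. First, a category is equipped with ultraproduct functors. Second, it is equipped with \emph{ultramorphisms}: for each natural way to build a function from a diagram of sets and their ultraproducts, it must have an operation of the same type. Lurie later reproved Makkai's theorem with a different definition, in which the ultramorphisms are replaced by two explicit families of morphisms subject to coherence axioms~\cite{Lur18}.

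The algebraic status of Lurie's definition is well understood. Hamad showed that Lurie's ultracategories are the normal colax algebras for the \emph{ultracompletion} pseudomonad on $\CAT$~\cite{Ham25}, which was introduced independently by Garner and Rosolini~\cite{Ros24}. Its pseudoalgebras are called \emph{strong} ultracategories. Tarantino and Wrigley introduced the more general \emph{weak} ultracategories as the colax algebras for a relative 2-monad~\cite{TW25}.

Less is known about Makkai's definition. Marmolejo obtained a class of Makkai's ultracategories in two stages, as the algebras for a 2-monad on the algebras for another 2-monad~\cite{Mar95}. Garner and Rosolini observed that the \emph{free} algebras for the ultracompletion pseudomonad are ultracategories in Makkai's sense (as reported in \cite{Ham25}). Two questions have remained.
\begin{enumerate}
\item Are Makkai's ultracategories the algebras for a monad on $\CAT$? This is recorded as open in the introduction to \cite{TW25}.
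\item Do the definitions of Makkai and Lurie agree, or does either subsume the other? Rosolini notes that no separating example had been produced~\cite{Ros24}. One of the two inclusions is raised again in \cite[Remark~2.6]{TW25}.
\end{enumerate}
We answer both questions in the negative.

\subsection*{Ultracategories and extension operators}

Our definition of algebra follows the theory of pseudoalgebras for relative pseudomonads of Arkor, Saville, and Slattery~\cite{ASS25}. There, an algebra is described by an operator that extends diagrams in its carrier. Such an operator need not have a universal property, yet it can force a property of the carrier, which one detects by applying it to well-chosen small probes: this is how pseudoalgebras for the presheaf construction are shown to be cocomplete~\cite[\S7]{ASS25}. Moreover, an extension operator can be transported along a reflection without iterating the pseudomonad~\cite[\S4]{ASS25}. Our arguments bear a resemblance to these: we use probes to find properties shared by all of Makkai's ultracategories, and transport to construct algebras that lack them.

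First, in Section~\ref{sec:probes}, we determine exactly when there is an ultramorphism from one node of a diagram to some ultrapower of another (Theorem~\ref{thm:support}). It follows that Makkai's ultracategory structures on a set are the Stone topologies (Corollary~\ref{cor:stone}). Thus the unit interval separates the two definitions. We also show that no set of ultramorphisms accounts for the difference (Proposition~\ref{prop:size}).

Second, in Section~\ref{sec:transport}, we prove that Makkai's ultracategories are not the algebras for any pseudomonad or relative pseudomonad, with any degree of strictness (Theorem~\ref{thm:main}). The same holds for every subclass containing the categories of models, so the answer cannot be changed by adding axioms to Makkai's definition.

Third, in Section~\ref{sec:countable}, we show that the answer also cannot be changed by keeping only the countable ultramorphisms. We construct a single countable ultramorphism that is incompatible with every algebraic notion of ultracategory (Theorem~\ref{thm:countable}). This obstruction is of a different kind from the first, as it is invisible on compact Hausdorff spaces.

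Finally, in Section~\ref{sec:comparison}, we complete the comparison of the two definitions (Theorem~\ref{thm:comparison}). There is a strong ultracategory whose underlying category has no ultracategory structure in Makkai's sense, however its ultraproducts are chosen. Conversely, there is an ultracategory in Makkai's sense whose ultraproducts are not those of any weak ultracategory.

\subsection*{Future directions}

We do not determine which ultramorphisms are present in every strong ultracategory. The ultramorphism of Section~\ref{sec:countable} comes from a recursion of infinite depth, and it is natural to ask whether this is essential. We also do not know whether the underlying category of each of Makkai's ultracategories admits a structure in Lurie's sense when one is free to change the ultraproducts.

\section{Background}
\label{sec:background}

\subsection{Ultraproducts and models}

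We assume the axiom of choice. Sets and posets are small, and $\CAT$ is the 2-category of locally small categories. We view posets as categories and sets as discrete posets. We shall often use that isomorphic functors into a poset are equal, as are parallel natural transformations between such functors.

We write $\beta I$ for the Stone space of ultrafilters on a set $I$, and $g_*U$ for the pushforward of $U \in \beta I$ along a function $g$. The limit along $U$ of a family in a compact Hausdorff space is denoted by $\lim_U x_i$. The ultraproduct of a family of sets is the filtered colimit
\[
\textstyle\prod_U A_i := \operatorname{colim}_{P \in U} \prod_{i \in P} A_i .
\]
Its elements are the germs $[a_i]_U$ of families defined for $U$-almost all $i$. It is non-empty if and only if almost all of the $A_i$ are, and $\prod_U \colon \Set^I \to \Set$ preserves finite limits.

For a small pretopos $P$, let $\Mod(P)$ be the category of pretopos functors $P \to \Set$. It is closed under pointwise ultraproducts. A \emph{reduct functor} is a functor $\Mod(P') \to \Mod(P)$ induced by a pretopos functor $P \to P'$. The category of models and homomorphisms of a many-sorted coherent theory $\TT$ is equivalent to $\Mod(P)$ for a small pretopos $P$, compatibly with ultraproducts, and interpretations of theories induce reduct functors~\cite{MR77}. Our arguments are invariant under these equivalences, so we work with $\Mod(\TT)$ when convenient. Sorts may be empty.

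\begin{example}
\label{ex:stone}
For a Stone space $Z$, consider the propositional coherent theory with one symbol for each clopen subset, and with axioms stating that finite unions and finite intersections are respected. Its category of models is the discrete category $Z$, and ultraproducts are limits along ultrafilters. Every continuous map of Stone spaces is a reduct functor.
\end{example}

\subsection{Makkai's ultracategories}

\begin{definition}[{\cite{Mak87}}]
A \emph{pre-ultracategory} is a category $K$ with a functor $[U] \colon K^I \to K$ for each set $I$ and each $U \in \beta I$. A \emph{pre-ultrafunctor} is a functor $H \colon K \to K'$ with natural isomorphisms $H \circ [U] \cong [U] \circ H^I$. Together with the natural transformations that respect these isomorphisms, they form a 2-category $\PUlt$. The \emph{ultrapower} $x^U$ is the value of $[U]$ on the constant family at $x$.
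\end{definition}

\begin{definition}[{\cite{Mak87}}]
An \emph{ultragraph} $\Gamma$ comprises
\begin{enumerate}
\item a small directed graph, whose nodes are partitioned into \emph{free} and \emph{bound} nodes;
\item for each bound node $b$, a triple $(I_b, U_b, g_b)$, in which $U_b$ is an ultrafilter on the set $I_b$ and $g_b$ is a function from $I_b$ to the free nodes.
\end{enumerate}
An \emph{ultradiagram} in a pre-ultracategory $K$ is a diagram $D \colon \Gamma \to K$ with $D(b) = [U_b](D(g_b i))_{i \in I_b}$ for each bound node $b$.\footnote{One may ask instead for a specified isomorphism. This gives an equivalent category of ultradiagrams, and hence the same ultramorphisms.} A morphism of ultradiagrams is a natural transformation $h$ with $h_b = [U_b](h_{g_b i})_{i \in I_b}$. We write $\Hom(\Gamma, K)$ for the resulting category, and $\ev_v \colon \Hom(\Gamma, K) \to K$ for evaluation at a node $v$. An \emph{ultramorphism in $K$ of type $(\Gamma, k, l)$}, for nodes $k$ and $l$, is a natural transformation $\ev_k \Rightarrow \ev_l$.
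\end{definition}

\begin{definition}[{\cite{Mak87}}]
A \emph{Makkai ultracategory} is a pre-ultracategory $K$ equipped, for each ultramorphism $\delta$ in $\Set$, with an ultramorphism $\delta_K$ in $K$ of the same type.
\end{definition}

Makkai ultracategories form a 2-category $\Mak$, whose 1-cells are the pre-ultrafunctors that respect the chosen ultramorphisms. All we need to know about it is that there is a forgetful 2-functor $\Mak \to \PUlt$, through which $\Mod \colon \Pretop^{\mathrm{op}} \to \PUlt$ factors~\cite{Mak87}.

We say that a pre-ultracategory \emph{admits} an ultramorphism $\delta$ in $\Set$ if it has some ultramorphism of the same type $(\Gamma, k, l)$. For a poset, this means that $D(k) \le D(l)$ for every ultradiagram $D$ of shape $\Gamma$, and $\delta_K$ is then unique.

\begin{lemma}
\label{lem:equivalence}
Let $K$ be a pre-ultracategory and let $e \colon K \to L$ be an equivalence of categories. Then $L$ has a pre-ultracategory structure for which $e$ is a pre-ultrafunctor, and which admits every ultramorphism that $K$ admits.
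\end{lemma}

\begin{proof}
Choose a pseudo-inverse $e'$ and equip $L$ with the functors $e \circ [U] \circ (e')^I$. Then $e$ and $e'$ are pre-ultrafunctors. Applying $e'$ at the free nodes, and conjugating edges by its structure isomorphisms, gives a functor $e'_* \colon \Hom(\Gamma, L) \to \Hom(\Gamma, K)$ with $\ev_v\, e'_* \cong e'\, \ev_v$ for every node $v$. An ultramorphism in $K$ therefore gives a natural transformation $e'\, \ev_k \Rightarrow e'\, \ev_l$. It lifts to $L$ because $e'$ is fully faithful.
\end{proof}

\subsection{Algebras for relative pseudomonads}

Let $J \colon \mathcal A \to \CAT$ be a pseudofunctor. A \emph{$J$-relative pseudomonad} $T$~\cite{FGHW18} has categories $TX$, functors $i_X \colon JX \to TX$, and functors $({-})^* \colon \CAT[JX, TY] \to \CAT[TX, TY]$, for $X, Y \in \mathcal A$. These satisfy the monad laws up to coherent isomorphisms, which play no role below.

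\begin{definition}[{cf.\ \cite[Definitions~3.1 \& 3.5]{ASS25}, \cite[Definition~1.4]{TW25}}]
\label{def:algebra}
A \emph{lax $T$-algebra} comprises
\begin{enumerate}
\item a category $A$;
\item an \emph{extension operator}, given by functors $({-})^a \colon \CAT[JX, A] \to \CAT[TX, A]$;
\item \emph{unit cells} $f \Rightarrow f^a i_X$, for $f \colon JX \to A$;
\item \emph{associativity cells} $(g^a f)^a \Rightarrow g^a f^*$, for $f \colon JX \to TY$ and $g \colon JY \to A$.
\end{enumerate}
These are subject to naturality and coherence axioms, each of which equates two natural transformations between functors into $A$. In a \emph{colax} algebra the cells are reversed. A \emph{pseudomorphism} is a functor $h \colon A \to B$ with isomorphisms $(hf)^b \cong h f^a$, subject to axioms that each equate two natural transformations between functors into $B$.
\end{definition}

We only ever construct algebras on posets, apart from one strict algebra in Section~\ref{sec:comparison}, so the precise axioms do not matter. By a \emph{flavour} of algebra we mean a choice between lax and colax, together with any requirements of the following two forms:
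\begin{itemize}
\item all unit cells are invertible, or are identities;
\item the associativity cells are invertible, or are identities, for all $g$ and for all $f$ in a given class.
\end{itemize}
This includes strict algebras, pseudoalgebras, and normal lax and colax algebras.

When $T$ is a pseudomonad on $\CAT$ with multiplication $m$, we also allow strict, pseudo, and (normal) lax and colax algebras in the \emph{classical form}. Such an algebra is a functor $a \colon TA \to A$ with cells comparing $1_A$ to $a\, i_A$, and $a\, Ta$ to $a\, m_A$. In every case, we write $\Alg(T)$ for the 2-category of algebras of the chosen flavour, pseudomorphisms, and algebra 2-cells.

\begin{example}[{\cite[\S2]{TW25}}]
\label{ex:lurie}
Let $J \colon \Set \to \CAT$ be the inclusion of discrete categories. The ultrafilter monad gives a $J$-relative 2-monad $J\beta$. An extension operator for $J\beta$ is the same as a pre-ultracategory structure, via $f^a(U) = [U](f(i))_i$. Three flavours of algebra are of interest.
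\begin{enumerate}
\item A \emph{weak ultracategory} is a colax algebra.
\item A \emph{Lurie ultracategory}~\cite[Definition~1.3.1]{Lur18} is a weak ultracategory whose unit cells are invertible, and whose associativity cells are invertible whenever $f$ is an injection $X \to Y$ followed by $i_Y$.
\item A \emph{strong ultracategory}~\cite{Ham25} is a Lurie ultracategory whose associativity cells are also invertible whenever $Y = \coprod_{x \in X} Y_x$ and $Y_x \in f(x)$ for each $x$.
\end{enumerate}
Categories of models are strong ultracategories, and reduct functors are pseudomorphisms. On a set, each of the three structures amounts to a compact Hausdorff topology~\cite[Theorem~3.1.5]{Lur18}, \cite[Remark~2.7]{TW25}.
\end{example}

\section{Probing with ultragraphs}
\label{sec:probes}

The ultramorphisms $\delta_K$ of a Makkai ultracategory are not required to satisfy any equations. Any constraint on $K$ must therefore come from their existence alone. In Section~\ref{sec:supports} we give a combinatorial criterion for an ultramorphism to exist in $\Set$. In Section~\ref{sec:posets} we apply it to an ultragraph built from $K$ itself, and in Section~\ref{sec:size} we examine how large that ultragraph must be.

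\subsection{Supports and ultramorphisms}
\label{sec:supports}

\begin{definition}
A \emph{support} of an ultragraph $\Gamma$ is a set $C$ of nodes such that
\begin{enumerate}
\item if $v \in C$ and there is an edge $v \to v'$, then $v' \in C$;
\item a bound node $b$ lies in $C$ if and only if $g_b^{-1}(C) \in U_b$.
\end{enumerate}
We write $k \Vdash l$ if every support containing $k$ contains $l$.
\end{definition}

\begin{lemma}
\label{lem:supports}
The supports of $\Gamma$ are exactly the sets $\{ v \mid D(v) \neq \varnothing \}$ for $D \in \Hom(\Gamma, \Set)$. In particular, if there is an ultramorphism in $\Set$ of type $(\Gamma, k, l)$, then $k \Vdash l$.
\end{lemma}

\begin{proof}
Each such set is a support, since an ultraproduct is non-empty exactly when almost all of its factors are. Conversely, given a support $C$, send the free nodes in $C$ to a singleton and the other free nodes to $\varnothing$. By (2), a bound node is then sent to a singleton if it lies in $C$, and to $\varnothing$ otherwise. By (1), each edge has a unique interpretation. Finally, an ultramorphism gives a function $D(k) \to D(l)$ for each $D$.
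\end{proof}

We shall prove the converse of the last statement, up to an ultrapower. This requires a L\"owenheim--Skolem property for ultradiagrams.

\begin{lemma}
\label{lem:LS}
For each ultragraph $\Gamma$ there is a cardinal $\mu$ with the following property. For every $D \in \Hom(\Gamma, \Set)$, node $k$, and element $a \in D(k)$, there is a morphism $D' \to D$ with $a$ in its image, such that each set $D'(v)$ has at most $\mu$ elements.
\end{lemma}

\begin{proof}
Let $\lambda$ be an infinite cardinal bounding the number of nodes, the number of edges, and the size of each $I_b$. Put $\mu := 2^\lambda$. We consider families of subsets $E(v) \subseteq D(v)$ of size at most $\mu$, indexed by the free nodes. For a bound node $b$, let $E(b) \subseteq D(b)$ be the image of the injection $\prod_{U_b} E(g_b i) \to D(b)$. It has at most $\mu^\lambda = \mu$ elements.

Whether $v$ is free or bound, any given element of $D(v)$ can be brought into $E(v)$ by adding at most $\lambda$ elements at free nodes. Hence, taking unions at limit stages, we can build an increasing chain $(E_\xi)_{\xi < \lambda^+}$ of such families, with $a \in E_0(k)$ and $D(e)(E_\xi(v)) \subseteq E_{\xi + 1}(v')$ for each edge $e \colon v \to v'$. The union $E$ is again such a family, as $\lambda^+ \le \mu$. Since $\lambda^+$ is regular, $E(b) = \bigcup_\xi E_\xi(b)$ for each bound node $b$. So every $D(e)$ restricts to $E$, and this defines $D'$.
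\end{proof}

Given a free node $l$ and an ultrafilter $W$ on a set $N$, let $\Gamma[l^W]$ be obtained from $\Gamma$ by adding one bound node $l^W$, whose triple consists of $N$, $W$, and the constant function at $l$. No edges are added, so $\Gamma[l^W]$ and $\Gamma$ have the same ultradiagrams. The choice of $W$ in the next proof follows the classical method for embedding a structure into an ultrapower~\cite{FMS62}.

\begin{theorem}
\label{thm:support}
Let $k$ be a node and $l$ a free node of an ultragraph $\Gamma$. Then $k \Vdash l$ if and only if, for some ultrafilter $W$, there is an ultramorphism in $\Set$ of type $(\Gamma[l^W], k, l^W)$.
\end{theorem}

\begin{proof}
($\Longleftarrow$) This follows from Lemma~\ref{lem:supports}, since $D(l)^W$ is non-empty only if $D(l)$ is.

($\Longrightarrow$) Let $\D$ be the category of pairs $E = (D, a)$ with $D \in \Hom(\Gamma, \Set)$ and $a \in D(k)$, whose morphisms preserve the chosen element. Write $E(l)$ for $D(l)$. An ultramorphism of the required type is the same as a family of elements $\delta_E \in E(l)^W$, for $E \in \D$, that is preserved by the morphisms of $\D$.

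Since ultraproducts of sets preserve finite limits, $\Hom(\Gamma, \Set)$ has finite limits and each $\ev_v$ preserves them. Hence every diagram in $\D$ indexed by a finite graph has a cone. By Lemma~\ref{lem:LS}, there is a small full subcategory $\D_0 \subseteq \D$ such that every object of $\D$ receives a morphism from an object of $\D_0$.

Let $N$ be the set of pairs $(\Phi, y)$, in which $\Phi$ is a finite subgraph of $\D_0$, and $y = (y_E \in E(l))_{E \in \Phi}$ is a family preserved by the morphisms in $\Phi$. Every $\Phi$ occurs in some pair. Indeed, let $(D, a)$ be the vertex of a cone over $\Phi$. As $D(k) \neq \varnothing$ and $k \Vdash l$, Lemma~\ref{lem:supports} gives an element of $D(l)$, and its images under the legs of the cone form a suitable family. Consequently, the sets
\[
N_\Phi := \{ (\Phi', y) \in N \mid \Phi \subseteq \Phi' \}
\]
are non-empty. As $N_\Phi \cap N_{\Phi'} = N_{\Phi \cup \Phi'}$, some ultrafilter $W$ on $N$ contains them all.

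For $E \in \D_0$, the assignment $(\Phi, y) \mapsto y_E$ is defined $W$-almost everywhere. Let $\delta_E \in E(l)^W$ be its germ. Each morphism of $\D_0$ belongs to $\Phi$ for almost all $(\Phi, y)$, and so preserves these elements.

For an arbitrary $E \in \D$, choose $h \colon E_0 \to E$ with $E_0 \in \D_0$, and let $\delta_E$ be the image of $\delta_{E_0}$ under $h$. Suppose that $h' \colon E_0' \to E$ is another choice. Take a cone over the cospan $(h, h')$, and precompose it with a morphism from an object $E_0'' \in \D_0$. This gives $u \colon E_0'' \to E_0$ and $u' \colon E_0'' \to E_0'$ with $hu = h'u'$. Both candidates for $\delta_E$ are then the image of $\delta_{E_0''}$ under this common composite. Thus $\delta_E$ is independent of $h$, and it follows that every morphism of $\D$ preserves these elements.
\end{proof}

\begin{corollary}
\label{cor:probe}
Let $D \colon \Gamma \to K$ be an ultradiagram in a Makkai ultracategory, and let $k$ and $l$ be any nodes with $k \Vdash l$. Then there is a morphism $D(k) \to D(l)^W$ in $K$ for some ultrafilter $W$.
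\end{corollary}

\begin{proof}
Adjoin a free node $l'$ and an edge $l \to l'$, and extend $D$ by sending this edge to the identity on $D(l)$. Then $k \Vdash l'$, so Theorem~\ref{thm:support} gives an ultramorphism $\delta$ in $\Set$. Evaluate $\delta_K$ at $D$.
\end{proof}

\subsection{Discrete and ordered ultracategories}
\label{sec:posets}

A \emph{Priestley space} is a poset with a compact topology such that, whenever $x \not\le y$, some clopen up-set contains $x$ but not $y$~\cite{Pri70}. In Lurie's setting, zero-dimensionality has to be imposed on an ultraposet as a further condition (see \cite{Ye23}). In Makkai's setting it is forced.

\begin{theorem}
\label{thm:priestley}
Let $A$ be a poset with a pre-ultracategory structure in which $x^W = x$ for all $x$ and $W$. Then $A$ is a Makkai ultracategory if and only if it has a Priestley topology for which $[U](x_i)_i = \lim_U x_i$ for all $U$ and all families $(x_i)_i$.
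\end{theorem}

\begin{proof}
($\Longleftarrow$) Consider an ultramorphism in $\Set$ of type $(\Gamma, k, l)$, and an ultradiagram $D \colon \Gamma \to A$. For each clopen up-set $C \subseteq A$, the set $\{ v \mid D(v) \in C \}$ is a support. By Lemma~\ref{lem:supports}, every clopen up-set containing $D(k)$ therefore contains $D(l)$. Hence $D(k) \le D(l)$.

($\Longrightarrow$) For $p \in \beta A$, put $\xi(p) := [p](x)_{x \in A}$. Define an ultragraph $\Gamma_A$ as follows. Its free nodes are the elements of $A$, and it has a bound node $b_p$ with triple $(A, p, 1_A)$ for each $p \in \beta A$. There is an edge $x \to y$ whenever $x \le y$, and there are edges in both directions between $b_p$ and $\xi(p)$. The identity function on $A$ extends to an ultradiagram $\Gamma_A \to A$.

Let $\mathcal L$ be the set of up-sets $C \subseteq A$ such that
\begin{equation}
\label{eq:clopen}
\xi(p) \in C \iff C \in p \qquad \text{for all } p \in \beta A.
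\end{equation}
The free nodes in any support of $\Gamma_A$ form a member of $\mathcal L$. So if every member of $\mathcal L$ containing $x$ contains $y$, then $x \Vdash y$, and Corollary~\ref{cor:probe} gives $x \le y^W = y$.

Give $A$ the topology generated by the members of $\mathcal L$ and their complements. We have just proved the separation axiom for a Priestley space, which implies that $A$ is Hausdorff. By \eqref{eq:clopen}, each subbasic neighbourhood of $\xi(p)$ lies in $p$. So every ultrafilter $p$ converges to $\xi(p)$, and $A$ is compact.

It remains to identify the ultraproducts. Given $g \colon I \to A$ and $U \in \beta I$, adjoin to $\Gamma_A$ a bound node $b$ with triple $(I, U, g)$. The nodes $b$ and $b_{g_* U}$ belong to the same supports. Applying Corollary~\ref{cor:probe} in both directions, we obtain $[U](g(i))_i = \xi(g_* U) = \lim_U g(i)$.
\end{proof}

\begin{corollary}
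\label{cor:stone}
The Makkai ultracategory structures on a set correspond bijectively to the Stone topologies on it, with ultraproducts given by limits. In particular, the interval $[0, 1]$, viewed as a discrete category with its usual limits, is a strong ultracategory but not a Makkai ultracategory.
\end{corollary}

\begin{proof}
The diagonal map from a set to its ultrapower is an ultramorphism, so $x^W = x$ in every discrete Makkai ultracategory. A discretely ordered Priestley space is the same as a Stone space, and a compact Hausdorff topology is determined by its limits. The result follows from Theorem~\ref{thm:priestley} and Example~\ref{ex:lurie}.
\end{proof}

By Example~\ref{ex:stone}, every Makkai ultracategory on a set is therefore the category of models of a propositional theory.

\subsection{The size of a probe}
\label{sec:size}

The ultragraph $\Gamma_A$ grows with $A$. This cannot be avoided: even in the presence of Lurie's structure, no set of ultramorphisms implies all the others.

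\begin{proposition}
\label{prop:size}
Regard compact Hausdorff spaces as discrete pre-ultracategories.
\begin{enumerate}
\item For each cardinal $\lambda$, some compact Hausdorff space admits every ultramorphism whose ultragraph has at most $\lambda$ nodes, but is not a Makkai ultracategory.
\item Every compact Hausdorff space admits every ultramorphism whose ultragraph has fewer than $2^{\aleph_0}$ nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $L$ be the Dedekind completion, with endpoints, of an ordered field with more than $\lambda$ elements. In the order topology, $L$ is compact, Hausdorff, and connected, so it is not a Makkai ultracategory by Corollary~\ref{cor:stone}. Between any two points of $L$ lies an open interval of the field, and hence more than $\lambda$ points.

Consider an ultramorphism in $\Set$ of type $(\Gamma, k, l)$, where $\Gamma$ has at most $\lambda$ nodes. Suppose that $D \colon \Gamma \to L$ is an ultradiagram with $D(k) \neq D(l)$. Choose a point $r$ strictly between these two that is not a value of $D$. Of the two open rays determined by $r$, let $C$ be the one containing $D(k)$. For each bound node $b$, the point $D(b)$ lies in one of the rays, and almost all of the points $D(g_b i)$ lie in the same ray. Edges are sent to identities. So $\{ v \mid D(v) \in C \}$ is a support containing $k$ but not $l$, which contradicts Lemma~\ref{lem:supports}.

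For (2), the same argument applies to $[0, 1]$. In an arbitrary compact Hausdorff space, if $D(k) \neq D(l)$, then Urysohn's lemma gives a continuous map to $[0, 1]$ separating these points, and its composite with $D$ is an ultradiagram.
\end{proof}

\section{Transport of structure and non-monadicity}
\label{sec:transport}

It is classical that Stone spaces are not monadic over $\Set$, because they are not closed under quotients by closed equivalence relations. In this section we show that the same quotients obstruct every two-dimensional form of monadicity for Makkai ultracategories. We allow the quotient to be any poset, as this is needed in Section~\ref{sec:countable}.

\subsection{Split quotients}

\begin{definition}
Let $d_0, d_1 \colon K_1 \to K_0$ be functors and let $A$ be a poset. A functor $q \colon K_0 \to A$ is a \emph{split quotient} of $(d_0, d_1)$ if there are functors $\sigma \colon A \to K_0$ and $\tau \colon K_0 \to K_1$ such that
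\[
q d_0 = q d_1, \qquad q \sigma = 1_A, \qquad d_0 \tau \cong 1_{K_0}, \qquad d_1 \tau \cong \sigma q .
\]
\end{definition}

The extension operator in the next lemma is the one used for transport of structure in \cite[Corollaries~4.4 \& 4.6]{ASS25}. The invertibility hypothesis made there is replaced by a splitting, as in Beck's monadicity theorem. The advantage is that a splitting can be checked without knowing what $T$ is.

\begin{lemma}
\label{lem:transport}
Let $T$ be a relative pseudomonad with codomain $\CAT$, and let $d_0, d_1 \colon K_1 \to K_0$ be pseudomorphisms between $T$-algebras of some flavour. If $q \colon K_0 \to A$ is a split quotient of the underlying functors, then $A$ has a $T$-algebra structure of the same flavour for which $q$ is a strict morphism.
\end{lemma}

\begin{proof}
Write $({-})^0$ and $({-})^1$ for the extension operators of $K_0$ and $K_1$. For $f \colon JX \to A$, define
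\[
f^a := q \circ (\sigma f)^0 .
\]
This is functorial in $f$. Since isomorphic functors into $A$ are equal, each $h \colon JX \to K_0$ satisfies
\begin{equation}
\label{eq:strict}
(qh)^a = q (d_1 \tau h)^0 = q d_1 (\tau h)^1 = q d_0 (\tau h)^1 = q (d_0 \tau h)^0 = q h^0 .
\end{equation}
For $f \colon JX \to A$, we have $f = q \sigma f$ and $f^a i_X = q (\sigma f)^0 i_X$. We may therefore define the unit cell at $f$ by applying $q$ to the unit cell of $K_0$ at $\sigma f$. For $f \colon JX \to TY$ and $g \colon JY \to A$, equation \eqref{eq:strict} with $h = (\sigma g)^0 f$ gives
\[
(g^a f)^a = q \big( (\sigma g)^0 f \big)^0, \qquad \text{while} \qquad g^a f^* = q (\sigma g)^0 f^* .
\]
We define the associativity cell at $(g, f)$ by applying $q$ to that of $K_0$ at $(\sigma g, f)$. Applying $q$ preserves invertible cells and identity cells, so the requirements of the flavour are met. All the axioms for an algebra hold because $A$ is a poset. For the same reason, \eqref{eq:strict} makes $q$ a strict morphism.

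For algebras $a_j \colon TK_j \to K_j$ in the classical form, put $a := q\, a_0\, T\sigma$. Then
\[
a\, Tq = q\, a_0\, Td_1\, T\tau = q\, d_1\, a_1\, T\tau = q\, d_0\, a_1\, T\tau = q\, a_0\, T(d_0 \tau) = q\, a_0 .
\]
Using this and the pseudonaturality of $i$ and $m$, we have
\[
a\, i_A = q\, a_0\, i_{K_0}\, \sigma, \qquad a\, Ta = q\, a_0\, Ta_0\, TT\sigma, \qquad a\, m_A = q\, a_0\, m_{K_0}\, TT\sigma .
\]
So the two structure cells are again obtained by whiskering those of $K_0$.
\end{proof}

\subsection{Algebraic notions of ultracategory}

We formulate the theorem so that it applies to any variant of Makkai's definition for which categories of models remain examples.

\begin{definition}
\label{def:notion}
A \emph{notion of ultracategory} is a 2-category $\C$ together with a factorisation
\[
\Pretop^{\mathrm{op}} \longrightarrow \C \longrightarrow \PUlt
\]
of $\Mod$. It \emph{admits} an ultramorphism $\delta$ in $\Set$ if the underlying pre-ultracategory of each of its objects does. It is \emph{algebraic} if, for some relative pseudomonad $T$ with codomain $\CAT$ and some flavour of algebra, there is a biequivalence $\C \to \Alg(T)$ that commutes with the forgetful 2-functors to $\CAT$ up to pseudonatural equivalence.
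\end{definition}

\begin{example}
Weak, Lurie, and strong ultracategories are algebraic notions, by Example~\ref{ex:lurie}. The 2-category $\Mak$ is a notion that admits every ultramorphism. So is each of its full sub-2-categories that contains the categories of models.
\end{example}

\begin{proposition}
\label{prop:quotient}
Let $\C$ be an algebraic notion of ultracategory, and let $q \colon K_0 \to A$ be a split quotient of a pair of reduct functors $d_0, d_1 \colon K_1 \to K_0$. Then $A$ has a pre-ultracategory structure that admits every ultramorphism admitted by $\C$, and that satisfies
\begin{equation}
\label{eq:preserves}
\textstyle [U](q M_i)_i = q \big( \prod_U M_i \big)
\end{equation}
for every family of models $(M_i)_{i \in I}$ in $K_0$ and every $U \in \beta I$.
\end{proposition}

\begin{proof}
Write $|{-}|$ for underlying categories. Let $E \colon \C \to \Alg(T)$ be a biequivalence, with a pseudonatural equivalence $\varepsilon_K \colon |EK| \to |K|$, and choose pseudo-inverses $\varepsilon_K^{-1}$. We regard $d_0$ and $d_1$ as 1-cells of $\C$. The functor $q \varepsilon_{K_0}$ is a split quotient of $(|Ed_0|, |Ed_1|)$, as witnessed by $\varepsilon_{K_0}^{-1} \sigma$ and $\varepsilon_{K_1}^{-1} \tau \varepsilon_{K_0}$. By Lemma~\ref{lem:transport}, $A$ is a $T$-algebra and $q \varepsilon_{K_0} \colon EK_0 \to A$ is a morphism of algebras.

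As $E$ is a biequivalence, there are an object $K \in \C$, an equivalence of algebras $f \colon EK \to A$, and a 1-cell $q' \colon K_0 \to K$ such that $f \circ Eq' \cong q \varepsilon_{K_0}$. Then $e := |f|\, \varepsilon_K^{-1} \colon |K| \to A$ is an equivalence with $e\, |q'| = q$. Transfer the pre-ultracategory structure of $K$ along $e$ by Lemma~\ref{lem:equivalence}. The result admits every ultramorphism that $K$ admits. Finally, $q$ is a composite of pre-ultrafunctors, which gives \eqref{eq:preserves}.
\end{proof}

\begin{theorem}
\label{thm:main}
No algebraic notion of ultracategory admits every ultramorphism. In particular, $\Mak$ is not biequivalent over $\CAT$ to the 2-category of strict, pseudo, lax, or colax algebras, normal or otherwise, for any pseudomonad or relative pseudomonad. Neither is any full sub-2-category of $\Mak$ that contains the categories of models.
\end{theorem}

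\begin{proof}
Let $K_0 := \{0, 1\}^\omega$ be the Cantor space, and let $q \colon K_0 \to [0, 1]$ be the continuous surjection $z \mapsto \sum_n z_n 2^{-n-1}$. The subspace $K_1 := \{ (z, z') \mid qz = qz' \}$ of $K_0 \times K_0$ is closed, and so is a Stone space. By Example~\ref{ex:stone}, the projections $d_0, d_1 \colon K_1 \to K_0$ are reduct functors. Choose any section $\sigma$ of the function $q$, and put $\tau(z) := (z, \sigma q z)$. This exhibits the discrete category $[0, 1]$ as a split quotient of $(d_0, d_1)$.

Suppose that some algebraic notion admits every ultramorphism. By Proposition~\ref{prop:quotient}, $[0, 1]$ is a Makkai ultracategory with
\[
\textstyle [U](x_i)_i = q(\lim_U \sigma x_i) = \lim_U x_i .
\]
This contradicts Corollary~\ref{cor:stone}.
\end{proof}

\begin{remark}
The theorem also holds if the 1-cells of $\Alg(T)$ are taken to be the strict, lax, or colax morphisms. Indeed, the carrier of $EK_0$ is here a groupoid, so any such morphism into $EK_0$ is a pseudomorphism, and the morphism produced by Lemma~\ref{lem:transport} is strict. There is no conflict with the two-stage construction of \cite{Mar95}, since a composite of monadic functors need not be monadic.
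\end{remark}

\section{A countable obstruction}
\label{sec:countable}

By Proposition~\ref{prop:size}, the proof of Theorem~\ref{thm:main} depends on ultragraphs with at least continuum many nodes. This leaves open whether the countable part of Makkai's structure is algebraic. We show that it is not. In Section~\ref{sec:tree} we construct an ultramorphism by unfolding an element along an infinite tree. In Sections~\ref{sec:relations} and~\ref{sec:reflection} we construct a split quotient whose order records only unfoldings along well-founded trees.

\subsection{The tree ultramorphism}
\label{sec:tree}

Fix a non-principal ultrafilter $U$ on $\omega$. Let $X$ be the set of finite sequences of natural numbers. We write $\nil$ for the empty sequence and $u_0$ for the first entry of a non-empty sequence $u$. Juxtaposition denotes concatenation, both of sequences and of sets of sequences.

A \emph{tree} is a subset of $X$ that contains $\nil$ and is closed under prefixes. It is \emph{well-founded} if it has no infinite branch. A tree $S$ is a \emph{$U$-tree} if $\{ n \mid tn \in S \} \in U$ for each $t \in S$ (cf.~\cite{Bla88}).

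\begin{lemma}
There is an ultrafilter $V$ on $X$ that contains every $U$-tree and no well-founded tree.
\end{lemma}

\begin{proof}
The intersection of two $U$-trees is a $U$-tree, and the union of two well-founded trees is well-founded. Every $U$-tree has an infinite branch. So the sets $S \setminus F$, for $S$ a $U$-tree and $F$ a well-founded tree, are non-empty and closed under binary intersections. Take any ultrafilter containing them.
\end{proof}

Fix such a $V$. Let $\Theta$ be the ultragraph with
\begin{itemize}
\item a free node $t$ for each $t \in X$;
\item a bound node $b_t$ with triple $(\omega, U, n \mapsto tn)$, and an edge $e_t \colon t \to b_t$, for each $t \in X$;
\item one further bound node $\ell$, with triple $(X, V, 1_X)$.
\end{itemize}
It has countably many nodes and edges, and each of its index sets is countable.

\begin{proposition}
\label{prop:theta}
There is an ultramorphism $\theta$ in $\Set$ of type $(\Theta, \nil, \ell)$.
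\end{proposition}

\begin{proof}
Let $D \in \Hom(\Theta, \Set)$ and $a \in D(\nil)$. An \emph{unfolding} of $a$ is a $U$-tree $S$ with a family $(a_t \in D(t))_{t \in S}$, such that $a_{\nil} = a$ and $D(e_t)(a_t) = [a_{tn}]_U$ for each $t \in S$. An unfolding exists: proceed by recursion on the length of $t$, choosing a representative of the germ $D(e_t)(a_t)$ at each step. Since $S \in V$, we may define
\[
\theta_D(a) := [a_t]_V \in D(\ell).
\]
Let $(S', (a'_t)_t)$ be another unfolding. Let $S''$ be the tree of those $t \in S \cap S'$ such that $a_s = a'_s$ for every prefix $s$ of $t$, including $t$ itself. If $t \in S''$, then $[a_{tn}]_U = [a'_{tn}]_U$, so $tn \in S''$ for $U$-almost all $n$. Thus $S''$ is a $U$-tree and lies in $V$, so $\theta_D(a)$ does not depend on the unfolding. A morphism of ultradiagrams sends unfoldings to unfoldings, so $\theta$ is natural.
\end{proof}

\subsection{A chain of closed relations}
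\label{sec:relations}

Put $Z := \beta X$, and identify each $t \in X$ with the corresponding principal ultrafilter. For a tree $F$ and $k \in \omega$, define
\begin{align*}
F_{\ge k} &:= \{ \nil \} \cup \{ u \in F \mid u \neq \nil \text{ and } u_0 \ge k \}, \\
R(F) &:= \{ (z, z') \in Z \times Z \mid P F_{\ge k} \in z' \text{ for all } P \in z \text{ and } k \in \omega \}.
\end{align*}
The diagonal union in (3) below is the device used to define the Schreier families at limit ordinals~\cite{AA92}.

\begin{lemma}
\label{lem:trees}
Let $F, F^0, F^1, \ldots$ be well-founded trees.
\begin{enumerate}
\item The relation $R(F)$ is reflexive and closed.
\item The set $FF$ is a well-founded tree. If $(z, z')$ and $(z', z'')$ lie in $R(F)$, then $(z, z'') \in R(FF)$.
\item There is a well-founded tree $G$ with $R(F^n) \subseteq R(G)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reflexivity holds because $\nil \in F_{\ge k}$. The complement of $R(F)$ is the union, over all $P \subseteq X$ and $k \in \omega$, of the open sets $\{ (z, z') \mid P \in z \text{ and } P F_{\ge k} \notin z' \}$.

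(2) The set $FF$ is closed under prefixes. Suppose that it has an infinite branch. Each prefix of the branch has the form $uu'$ with $u, u' \in F$. Only finitely many prefixes of the branch lie in $F$, so some $u$ occurs infinitely often. Deleting $u$ from the branch then leaves an infinite branch of $F$, which is impossible. For the second claim, if $P \in z$, then $P F_{\ge k} \in z'$, and so $P F_{\ge k} F_{\ge k} \in z''$. It remains to note that $F_{\ge k} F_{\ge k} \subseteq (FF)_{\ge k}$.

(3) Let $G$ consist of $\nil$ and the non-empty sequences $u$ that lie in $F^n$ for some $n \le u_0$. This is a tree. An infinite branch with first entry $m$ would be a branch of $F^0 \cup \cdots \cup F^m$, so $G$ is well-founded. For all $n$ and $k$ we have $(F^n)_{\ge \max(k, n)} \subseteq G_{\ge k}$, and hence $R(F^n) \subseteq R(G)$.
\end{proof}

Let $\Lambda$ be the ordinal $\omega_1 + 1$, which is a Stone space in its order topology. We regard $\omega_1$ both as the top element of $\Lambda$ and as the subset of countable ordinals. For $t \in X$, let $U_t \in Z$ be the limit of the family $(tn)_{n \in \omega}$ along $U$.

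\begin{proposition}
\label{prop:chain}
There is an increasing family $(R_\alpha)_{\alpha \in \Lambda}$ of reflexive relations on $Z$ such that
\begin{enumerate}
\item $R_{\omega_1} = Z \times Z$, and $R_\alpha \circ R_\alpha \subseteq R_{\alpha + 1}$ for each $\alpha < \omega_1$;
\item $R := \{ (\alpha, z, z') \mid (z, z') \in R_\alpha \}$ is closed in $\Lambda \times Z \times Z$;
\item $(t, U_t) \in R_0$ for each $t \in X$;
\item $(\nil, V) \notin R_\alpha$ for each $\alpha < \omega_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define well-founded trees $F^\alpha$ for $\alpha < \omega_1$ by recursion. Let $F^0$ consist of the sequences of length at most one, and let $F^{\alpha + 1} := F^\alpha F^\alpha$. At a limit ordinal, apply Lemma~\ref{lem:trees}(3) to an enumeration of the earlier trees. Put $R_\alpha := R(F^\alpha)$ and $R_{\omega_1} := Z \times Z$. By Lemma~\ref{lem:trees}, these relations are reflexive and closed, and satisfy (1). They increase at successor stages by (1) and reflexivity, and at limit stages by construction.

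For (2), suppose that $(z, z') \notin R_\alpha$. Then $[0, \alpha] \times \big( (Z \times Z) \setminus R_\alpha \big)$ is an open neighbourhood of $(\alpha, z, z')$ that is disjoint from $R$. For (3), if $t \in P$, then $P (F^0)_{\ge k}$ contains $\{ tn \mid n \ge k \}$, which lies in $U_t$ because $U$ is non-principal. For (4), if $(\nil, V) \in R_\alpha$, then taking $P = \{ \nil \}$ and $k = 0$ gives $F^\alpha \in V$, contrary to the choice of $V$.
\end{proof}

\subsection{A reflective subcategory of a category of models}
\label{sec:reflection}

We now express this chain in coherent logic. For a Stone space $Y$, a \emph{sort over $Y$} is a sort with a unary predicate for each clopen subset of $Y$, together with axioms stating that finite unions and finite intersections are respected. An interpretation of such a sort is a set $M$ with a function $\tp \colon M \to Y$, and homomorphisms are the functions that commute with $\tp$. In an ultraproduct, $\tp [m_i]_W = \lim_W \tp(m_i)$. Each of the following conditions is expressed by coherent axioms:
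\begin{itemize}
\item a constant $c$ has $\tp(c) = y$, for a given point $y \in Y$;
\item a function symbol $f$ \emph{lies over} a given continuous map $\varphi$, meaning that $\tp \circ f = \varphi \circ \tp$;
\item a function symbol is surjective.
\end{itemize}

Let $\TT_0$ be the theory with a sort $M_Z$ over $Z$, a sort $M_\Lambda$ over $\Lambda$, and a constant $c_\alpha \in M_\Lambda$ with $\tp(c_\alpha) = \alpha$ for each $\alpha < \omega_1$. In any model, the image $\tp(M_\Lambda)$ is one of the two sets $\omega_1$ and $\Lambda$.

Let $A$ be the set of pairs $(a, b)$, with $a \subseteq Z$ and $b \in \{ \omega_1, \Lambda \}$, such that
\begin{equation}
\label{eq:closed}
\alpha \in b, \quad (z, z') \in R_\alpha, \quad z' \in a \qquad \Longrightarrow \qquad z \in a .
\end{equation}
We order $A$ by inclusion in each component. Let $\sigma(a, b)$ be the model of $\TT_0$ with carriers $a$ and $b$, in which the functions $\tp$ are the inclusions. This defines a functor $\sigma \colon A \to \Mod(\TT_0)$. In the other direction, let $qM := (a_M, b_M)$, where
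\[
b_M := \tp(M_\Lambda), \qquad a_M := \{ z \in Z \mid (\tp\, m, z, \tp\, m') \in R \text{ for some } m \in M_\Lambda,\ m' \in M_Z \}.
\]

\begin{lemma}
\label{lem:reflection}
The assignment $q$ defines a left adjoint to $\sigma$, and is a split quotient of a pair of reduct functors.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:chain}(1), for any $\alpha, \alpha' \in b_M$ there is $\gamma \in b_M$ with $R_\alpha \circ R_{\alpha'} \subseteq R_\gamma$. So $qM$ satisfies \eqref{eq:closed}. There is at most one homomorphism $M \to \sigma(a, b)$, and there is one exactly when $\tp(M_Z) \subseteq a$ and $b_M \subseteq b$. By \eqref{eq:closed} and reflexivity of $R_0$, this is equivalent to $qM \le (a, b)$. Hence $q \dashv \sigma$. The same two facts give $q \sigma = 1_A$.

By Proposition~\ref{prop:chain}(2), $R$ is a Stone space. Let $\TT_1$ be the coherent theory whose models comprise
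\begin{enumerate}
\item two models $M$ and $M'$ of $\TT_0$;
\item a homomorphism $h \colon M \to M'$ for which $h_\Lambda$ is surjective;
\item a sort $Q$ over $R$, with functions $u \colon Q \to M_\Lambda$, $v \colon Q \to M'_Z$, and $w \colon Q \to M_Z$ lying over the first, second, and third projections of $R$ respectively, for which $v$ is surjective.
\end{enumerate}
Let $d_0, d_1 \colon \Mod(\TT_1) \to \Mod(\TT_0)$ be the reduct functors that select $M$ and $M'$. The homomorphism $h$ gives $qM \le qM'$. Surjectivity of $h_\Lambda$ gives $\tp(M'_\Lambda) \subseteq b_M$. Each element of $M'_Z$ is $v(x)$ for some $x \in Q$, and $(\tp\, u(x), \tp\, v(x), \tp\, w(x)) \in R$, so $\tp(M'_Z) \subseteq a_M$. Thus there is a homomorphism $M' \to \sigma q M$, and so $qM' \le qM$. This shows that $q d_0 = q d_1$.

Finally, let $\tau M$ be the model of $\TT_1$ in which $h$ is the unit $M \to \sigma q M$, and
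\[
Q := \{ (m, z, m') \in M_\Lambda \times Z \times M_Z \mid (\tp\, m, z, \tp\, m') \in R \}.
\]
Here $\tp(m, z, m') := (\tp\, m, z, \tp\, m')$, and $u$, $v$, $w$ are the projections. The functions $h_\Lambda$ and $v$ are surjective by the definitions of $b_M$ and $a_M$. A homomorphism $f$ of models of $\TT_0$ induces a homomorphism $\tau f$, with components $f$, $\sigma q f$, and $(m, z, m') \mapsto (fm, z, fm')$. This makes $\tau$ a functor with $d_0 \tau = 1$ and $d_1 \tau = \sigma q$.
\end{proof}

\begin{theorem}
\label{thm:countable}
No algebraic notion of ultracategory admits the countable ultramorphism $\theta$.
\end{theorem}

\begin{proof}
Suppose that one does. By Proposition~\ref{prop:quotient} and Lemma~\ref{lem:reflection}, the poset $A$ has a pre-ultracategory structure that admits $\theta$ and satisfies \eqref{eq:preserves}.

Write $z \preceq z'$ if $(z, z') \in R_\alpha$ for some $\alpha < \omega_1$. By Proposition~\ref{prop:chain}(1), this is a preorder. For $z \in Z$, let $M^z$ be the model of $\TT_0$ with carriers $\{ z \} \subseteq Z$ and $\omega_1 \subseteq \Lambda$, and put
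\[
x_z := q M^z = \big( \{ z' \mid z' \preceq z \},\ \omega_1 \big).
\]
Then $x_z \le x_{z'}$ if and only if $z \preceq z'$.

Let $W$ be an ultrafilter on a \emph{countable} set $I$, let $(z_i)_{i \in I}$ be a family in $Z$, and let $M := \prod_W M^{z_i}$. The set $M_Z$ has a single element, which lies over $\lim_W z_i$. Any countable family of countable ordinals lies in a closed interval $[0, \gamma]$ with $\gamma < \omega_1$, and so does its limit along $W$. Hence $b_M = \omega_1$. By \eqref{eq:preserves}, we conclude that
\[
[W](x_{z_i})_i = x_{\lim_W z_i}.
\]
In particular, $[U](x_{tn})_{n \in \omega} = x_{U_t}$ and $[V](x_t)_{t \in X} = x_V$.

By Proposition~\ref{prop:chain}(3), we have $x_t \le x_{U_t}$ for each $t \in X$. So $t \mapsto x_t$ extends to an ultradiagram $D \colon \Theta \to A$, with $D(\nil) = x_{\nil}$ and $D(\ell) = x_V$. Since $A$ admits $\theta$, it follows that $\nil \preceq V$. This contradicts Proposition~\ref{prop:chain}(4).
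\end{proof}

Consequently, if Makkai's definition is restricted to any class of ultramorphisms containing $\theta$, the resulting notion is not algebraic, whichever axioms valid in categories of models are imposed.

\section{Comparison with Lurie's ultracategories}
\label{sec:comparison}

We finish by applying the preceding results to the second question of the introduction. Corollary~\ref{cor:stone} gives a strong ultracategory whose ultraproducts do not extend to a structure in Makkai's sense. However, its underlying set does carry Stone topologies. So there might still be a comparison between the two definitions that changes the ultraproducts. To exclude this, we pass from spaces to groups. For an abelian group $G$, let $BG$ be the corresponding category with one object. A pre-ultracategory structure on $BG$ is a family of homomorphisms $[U] \colon G^I \to G$.

\begin{proposition}
\label{prop:group}
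Let $G$ be an abelian group. If $BG$ is a Makkai ultracategory, then the homomorphisms $[U]$ are the limit operations of a profinite group topology on $G$.
\end{proposition}

\begin{proof}
The functions $[U]$ make the set $G$ into a discrete pre-ultracategory. Let $\delta$ be an ultramorphism in $\Set$ of type $(\Gamma, k, l)$, and let $D \colon \Gamma \to BG$ be the ultradiagram sending every edge to $0$. An endomorphism of $D$ is a function $h$ from the nodes to $G$ that is constant along edges and satisfies $h_b = [U_b](h_{g_b i})_i$ at bound nodes. This is exactly an ultradiagram in the discrete pre-ultracategory $G$.

Let $c \in G$ be the component of $\delta_{BG}$ at $D$. Naturality gives $c + h_k = h_l + c$, so $h_k = h_l$. Thus the set $G$ admits every ultramorphism. By Corollary~\ref{cor:stone}, the functions $[U]$ are the limit operations of a Stone topology. Since they are homomorphisms, subtraction preserves limits along ultrafilters, and is therefore continuous. So $G$ is a compact, Hausdorff, totally disconnected group, and hence profinite.
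\end{proof}

\begin{theorem}
\label{thm:comparison}
Neither Makkai's definition of ultracategory nor Lurie's subsumes the other.
\begin{enumerate}
\item The category $B(\mathbb R / \mathbb Z)$ is a strong ultracategory, but no category equivalent to it has the structure of a Makkai ultracategory. Hence there is no pseudofunctor over $\CAT$ from strong, Lurie, or weak ultracategories to $\Mak$.
\item There is a Makkai ultracategory whose underlying pre-ultracategory is not equivalent to that of any weak ultracategory. Hence there is no pseudofunctor over $\PUlt$ from $\Mak$ to strong, Lurie, or weak ultracategories.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G := \mathbb R / \mathbb Z$. As $G$ is a compact Hausdorff group, each $\lim_U \colon G^I \to G$ is a homomorphism, so these functions define an extension operator on $BG$ for $J\beta$. Take all unit and associativity cells to be identities. Their naturality amounts to the two laws making $G$ an algebra for the ultrafilter monad, and the coherence axioms are then trivial. So $BG$ is a strict algebra, and in particular a strong ultracategory.

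The group $G$ is non-zero and divisible, so it has no non-zero finite quotient, and hence no profinite topology. The claim follows from Lemma~\ref{lem:equivalence} and Proposition~\ref{prop:group}.

(2) Let $K$ be the category of abelian groups. Define $[U]$ to be constant at $0$ if $U$ is principal, and constant at $\mathbb Z$ otherwise. Zero morphisms provide an ultramorphism of every type, so $K$ is a Makkai ultracategory.

In a weak ultracategory, the composite $g^a f = g^a f^* i_X \Rightarrow (g^a f)^a i_X \Rightarrow g^a f$ of an associativity cell and a unit cell is the identity~\cite[Definition~1.4, axiom~(b)]{TW25}. Take $X$ to be a singleton, and let $f \colon X \to \beta \omega$ select a non-principal ultrafilter $U$. Then each ultraproduct along $U$ is a retract of an ultraproduct along a principal ultrafilter. This property is invariant under equivalence of pre-ultracategories. It fails in $K$, because $\mathbb Z$ is not a retract of $0$.
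\end{proof}

\begin{remark}
The two failures have different causes. The second exploits the absence of equations in Makkai's definition. The first persists whatever equations are added to that definition. Moreover, by Theorem~\ref{thm:countable}, any algebraic strengthening of Lurie's definition still has an object that does not admit $\theta$. In particular, the observation of Garner and Rosolini that free algebras for the ultracompletion pseudomonad are Makkai ultracategories does not extend to all of its pseudoalgebras.
\end{remark}

\begin{thebibliography}{FGHW18}

\bibitem[AA92]{AA92}
D.~E. Alspach and S.~Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992).

\bibitem[ASS25]{ASS25}
N.~Arkor, P.~Saville, and A.~Slattery, \emph{Bicategories of algebras for relative pseudomonads}, arXiv preprint, January 2025.

\bibitem[Bla88]{Bla88}
A.~Blass, \emph{Selective ultrafilters and homogeneity}, Ann. Pure Appl. Logic \textbf{38} (1988), 215--255.

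\bibitem[FGHW18]{FGHW18}
M.~Fiore, N.~Gambino, M.~Hyland, and G.~Winskel, \emph{Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures}, Selecta Math. \textbf{24} (2018), 2791--2830.

\bibitem[FMS62]{FMS62}
T.~Frayne, A.~C. Morel, and D.~S. Scott, \emph{Reduced direct products}, Fund. Math. \textbf{51} (1962), 195--228.

\bibitem[Ham25]{Ham25}
A.~Hamad, \emph{Ultracategories as colax algebras for a pseudo-monad on CAT}, arXiv:2502.20597, version of August 2026.

\bibitem[Lur18]{Lur18}
J.~Lurie, \emph{Ultracategories}, preprint, 2018.

\bibitem[Mak87]{Mak87}
M.~Makkai, \emph{Stone duality for first order logic}, Adv. Math. \textbf{65} (1987), 97--170.

\bibitem[MR77]{MR77}
M.~Makkai and G.~E. Reyes, \emph{First order categorical logic}, Lecture Notes in Math. 611, Springer, 1977.

\bibitem[Man69]{Man69}
E.~Manes, \emph{A triple theoretic construction of compact algebras}, in: Seminar on Triples and Categorical Homology Theory, Lecture Notes in Math. 80, Springer, 1969, 91--118.

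\bibitem[Mar95]{Mar95}
F.~Marmolejo, \emph{Ultraproducts and continuous families of models}, PhD thesis, Dalhousie University, 1995.

\bibitem[Pri70]{Pri70}
H.~A. Priestley, \emph{Representation of distributive lattices by means of ordered Stone spaces}, Bull. London Math. Soc. \textbf{2} (1970), 186--190.

\bibitem[Ros24]{Ros24}
G.~Rosolini, \emph{Ultracompletions}, abstract of a talk at the International Category Theory Conference CT2024, on joint work with R.~Garner.

\bibitem[TW25]{TW25}
U.~Tarantino and J.~Wrigley, \emph{Ultracategories via Kan extensions of relative monads}, arXiv:2506.09788.

\bibitem[Ye23]{Ye23}
L.~Ye, \emph{Ultraposet, distributive lattice, and coherent locale}, arXiv:2304.10956.

\end{thebibliography}

\end{document}
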